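\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[The limit formula for complex cubic fields]{An elementary proof of the Kronecker limit formula for complex cubic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergeron, Charollois and Garc\'ia have expressed the derivatives at $s=0$ of partial zeta functions of a complex cubic field through special values of the elliptic gamma function. Their proof compares two periods of an Eisenstein series for $\mathrm{SL}_3(\Z)$.

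We give a short proof of their formula, in full generality, using summation by parts and Euler's product for the sine. Both sides are regularised sums over one lattice coset, and the two summands differ by a coboundary for the unit group and a term that sums to zero on every line in a fixed direction.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kronecker's second limit formula evaluates the derivatives at $s=0$ of the partial zeta functions of an imaginary quadratic field in terms of elliptic units. Writing $e(z)=e^{2\pi i z}$, these units are built from quotients $\theta_0(z,\tau)^p/\theta_0(pz,p\tau)$ of values of the product
$$
\theta_0(z,\tau)=\prod_{n\geq 0}\bigl(1-e(n\tau+z)\bigr)\bigl(1-e((n+1)\tau-z)\bigr).
$$
Bergeron, Charollois and Garc\'ia \cite{BCG} discovered that over a complex cubic field $K$ the role of $\theta_0$ passes to the elliptic gamma function \cite{Ruijsenaars,FV}
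\begin{equation}\label{eq:gamma}
\Gamma(z,\tau,\sigma)=\prod_{j,k\geq 0}\frac{1-e((j+1)\tau+(k+1)\sigma-z)}{1-e(j\tau+k\sigma+z)},\qquad \im\tau,\ \im\sigma>0.
\end{equation}
To a conductor $\ff$, an ideal $\fb$, an ideal $\fa$ of prime norm $p$ and an auxiliary element $h\in K$ they attach a complex number $\mathbf{\Gamma}_{\fa,h}(\ff\fb^{-1})$. It is a finite product of quotients $\Gamma(z,\tau,\sigma)^p/\Gamma(pz,p\tau,p\sigma)$ with arguments in $K$, and they conjecture that it is a unit in the narrow ray class field of conductor $\ff$.

Their main theorem \cite[Theorem 3.2]{BCG} determines the modulus of this number. Let $\zeta_\ff(\fb,s)$ be the partial zeta function of the narrow ray class of $\fb$, and put $\zeta_{\ff,\fa}(\fb,s)=\zeta_\ff(\fa\fb,s)-\N(\fa)\zeta_\ff(\fb,s)$.

\bigskip
\noindent{\bf Theorem} (Bergeron--Charollois--Garc\'ia){\bf .}
{\it For all $\ff$, $\fb$, $\fa$ and $h$ as in \S\ref{ss:data},}
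$$
\zeta'_{\ff,\fa}(\fb,0)=\log|\mathbf{\Gamma}_{\fa,h}(\ff\fb^{-1})|^2.
$$
\medskip

The proof in \cite{BCG} integrates an Eisenstein $1$-form over a closed geodesic and pushes this geodesic to a generalised modular symbol. It needs estimates at both ends of the symbol, several applications of Poisson summation and a Bessel integral. It also uses the double zero of the even Hecke $L$-functions, and the modularity of $\theta_0$ to dispose of a boundary term. The purpose of this note is to give a proof that needs none of these. About zeta functions we assume only Hecke's theorem that they continue to $s=0$ and vanish there.

Here is the idea. Write $v=(v_\R,v_\C)$ for a point of $K\otimes\R=\R\times\C$, and let $\varepsilon$ generate the positive units congruent to $1$ modulo $\ff$. The ideal $\fa$ gives a weight on a lattice coset that has mean zero in the direction of $h$. Summation by parts in this one direction defines an $\varepsilon$-invariant regularised sum. The left side of the formula is the sum of $\log|\N(v)|$ over the difference between a cone about the positive real axis and its image under $\varepsilon$. The right side is the sum of $\log|v_\C|^2$ over the difference between a half-space and its image under $\varepsilon$. Let $\eta$ be a smoothed indicator function of the cone and $A$ the indicator function of the half-space. In the difference
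$$
\eta(v)\log|\N(v)|-A(v)\log|v_\C|^2
$$
the singularities along the real axis cancel. This function therefore has a regularised sum, and the invariance of that sum under $\varepsilon$ is the Theorem.

Several of the ingredients have a history. Computing $\zeta'(0)$ from sums over cones is Shintani's method \cite{Shintani}. It was applied to complex cubic fields by Ren and Sczech \cite{RenSczech}, and signed cone domains for these fields were constructed by Espinoza \cite{Espinoza}. The use of an auxiliary ideal to remove the poles of cone sums is due to Cassou-Nogu\`es \cite{CN}. Closest in spirit to our main step is the work of Yoshida \cite{Yoshida} and Yamamoto \cite{Yamamoto} over totally real fields, where $\zeta'(0)$ is split into one contribution for each infinite place. Summing divergent series with smooth cutoffs is classical, see for instance \cite{Tao}. The elliptic gamma function appears as a regularised triple product in the work of Friedman and Ruijsenaars \cite{FR} and, following Eisenstein, in the appendix of \cite{BCG}. From \cite{BCG} we also take the ideas of telescoping with $\varepsilon$ and of summing first along lines parallel to $h$.

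More recently, Gray \cite{Gray} (for all but finitely many $\fa$) and Zhang \cite{Zhang} have proved the part of the conjecture which says that $\mathbf{\Gamma}_{\fa,h}(\ff\fb^{-1})$ itself does not depend on $h$, and Morain \cite{Morain} has conjectured a limit formula in higher degree. These papers quote the Theorem from \cite{BCG}, and we know of no other proof of it.

\section{Elliptic gamma values attached to a complex cubic field}

This section recalls the construction of \cite[\S 2]{BCG} in the coordinates that we will use. Its outcome is the product formula \eqref{eq:product}.

\subsection{The arithmetic data}\label{ss:data}

Let $K$ be a complex cubic field with a chosen complex embedding. We identify $V=K\otimes\R$ with $\R\times\C$, equipped with its standard orientation and Euclidean norm $\|\cdot\|$. The norm form is $\N(v)=v_\R|v_\C|^2$.

Let $\ff\neq\mathcal{O}_K$ and $\fb$ be coprime non-zero ideals of $\mathcal{O}_K$, and let $\fa$ be an ideal prime to $\N(\ff)$ whose norm is an odd prime $p$. Put $L=\ff\fb^{-1}$ and let $q$ be the positive generator of $\ff\cap\Z$. The units $u\equiv1 \bmod\ff$ with $u_\R>0$ form an infinite cyclic group, and $\varepsilon$ denotes its generator with $\varepsilon_\R<1$. Finally, let $h=\lambda/q$, where $\lambda\in L$ is \emph{admissible}:
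\begin{equation}\label{eq:admissible}
h\equiv1 \bmod L\qquad\text{and}\qquad \fa^{-1}L=L+\Z\,\lambda/p .
\end{equation}
In \cite{BCG} it is also assumed that no unit congruent to $1$ modulo $\ff$ has negative norm. We will not need this.

\subsection{Two linear forms}

The unit $\varepsilon$ generates $K$, so $\varepsilon_\C\notin\R$. Hence the plane spanned by $\lambda$ and $\varepsilon^{-1}\lambda$ does not contain $\xi=(1,0)\in V$. Let $a$ be the linear form on $V$ that vanishes on this plane and satisfies $a(L)=\Z$ and $a(\xi)<0$. Put $b(v)=a(\varepsilon^{-1}v)$. Then
\begin{equation}\label{eq:ab}
a(h)=b(h)=0,\qquad a(\xi)<0,\qquad b(\xi)<0,
\end{equation}
and $a,b$ are independent because $\varepsilon^{-1}\lambda,\lambda,\varepsilon\lambda$ span $V$.

In \cite{BCG} the sign of $a$ is fixed by asking that $\im(\mu_\C\overline{\mu'_\C})>0$ whenever $\det(\mu,\mu',\cdot)$ is a positive multiple of $a$. This is the same convention, since
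\begin{equation}\label{eq:det}
\det(\mu,\mu',\xi)=-\im(\mu_\C\overline{\mu'_\C}).
\end{equation}

Choose $\alpha,\beta\in L$ with $b(\alpha)=a(\beta)=0$ and $a(\alpha),b(\beta)>0$, and let $\gamma$ be the generator of $L\cap\R h$ for which $\det(\alpha,\beta,\gamma)>0$. For $\delta\in L$ set
$$
z_\delta=(h_\C-\delta_\C)/\gamma_\C .
$$
The forms $\det(\beta,\gamma,\cdot)$ and $\det(\gamma,\alpha,\cdot)$ are positive multiples of $a$ and $b$, so \eqref{eq:ab} and \eqref{eq:det} give $\im(\alpha_\C/\gamma_\C)<0<\im(\beta_\C/\gamma_\C)$. Expanding $\delta$ in the basis $(\alpha,\beta,\gamma)$ we find constants $c_1,c_2>0$ with
\begin{equation}\label{eq:im}
\im z_\delta=c_1a(\delta)-c_2b(\delta).
\end{equation}

\subsection{The smoothed elliptic gamma value}

Consider the sets
\begin{align*}
C_{+-}&=\{\delta\in L/\Z\gamma\;|\;a(\delta)>0,\ b(\delta)\leq0\},\\
C_{-+}&=\{\delta\in L/\Z\gamma\;|\;a(\delta)\leq0,\ b(\delta)>0\}.
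\end{align*}
The function $\Gamma_{a,b}$ of Felder, Henriques, Rossi and Zhu \cite{FHRZ}, evaluated at $h$ and at the complex embedding of $K$, is by definition
$$
\Gamma_{a,b}(h;L)=\prod_{\delta\in C_{+-}}\bigl(1-e(z_\delta)\bigr)\prod_{\delta\in C_{-+}}\bigl(1-e(-z_\delta)\bigr)^{-1}.
$$
By \eqref{eq:im} both products converge absolutely to non-zero numbers. They can be regrouped into finitely many values of \eqref{eq:gamma} \cite[Prop.~3.5]{FHRZ}, but we will use them as they stand.

\begin{definition}[{\cite[Definition 2.3]{BCG}}]
$\mathbf{\Gamma}_{\fa,h}(L)=\Gamma_{a,b}(h;\fa^{-1}L)/\Gamma_{a,b}(h;L)^p$.
\end{definition}

We have $\lambda=n\gamma$ for an integer $n$, and $p\nmid n$ because $\lambda/p\notin L$. So \eqref{eq:admissible} gives
\begin{equation}\label{eq:g}
\fa^{-1}L=L+\Z g,\qquad g=\gamma/p .
\end{equation}
Completing $\gamma$ to a basis of $L$, we see that $g$ generates $\fa^{-1}L\cap\R h$ and that $L/\Z\gamma=\fa^{-1}L/\Z g$. Passing from $L$ to $\fa^{-1}L$ thus leaves the index sets unchanged and replaces $z_\delta$ by $pz_\delta$. Therefore
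\begin{equation}\label{eq:product}
\mathbf{\Gamma}_{\fa,h}(L)=\prod_{\delta\in C_{+-}}P(z_\delta)\prod_{\delta\in C_{-+}}P(-z_\delta)^{-1},\qquad P(z)=\frac{1-e(pz)}{(1-e(z))^p}.
\end{equation}

\section{The limit formula}

\subsection{Zeta functions as lattice sums}

For $\re s>1$, the function $\zeta_\ff(\fb,s)$ is the sum of $\N(\mathfrak{c})^{-s}$ over the integral ideals $\mathfrak{c}$ in the narrow ray class of $\fb$ modulo $\ff$. By Hecke's theory it extends holomorphically to $\C-\{1\}$ and, because $K$ has a complex place and a second infinite place,
\begin{equation}\label{eq:hecke}
\zeta_\ff(\fb,0)=0
\end{equation}
for every $\fb$ (see \cite[Ch.~I, Prop.~3.4]{Tate}).

Define a lattice coset $M\subset V$ and a weight $\varphi:M\to\Z$ by
$$
M=h+\fa^{-1}L,\qquad \varphi=1-p\cdot 1_{h+L}.
$$
By \eqref{eq:admissible} we may replace $h$ by $1$ here. We have $0\notin M$, since $\ff$ does not divide $\fa\fb$. Both $M$ and $\varphi$ are invariant under multiplication by $\varepsilon$, since $\varepsilon-1\in\ff\subset L$.

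The integral ideals in the class of $\fb$ are the $v\fb$ with $v\in1+L$ and $v_\R>0$, and $v$ is unique up to powers of $\varepsilon$. The same holds for $\fa\fb$ and $\fa^{-1}L$. Hence, for $\re s>1$,
\begin{equation}\label{eq:Z}
Z(s):=\N(\fa\fb)^s\zeta_\ff(\fa\fb,s)-p\,\N(\fb)^s\zeta_\ff(\fb,s)=\sum_{\substack{v\in M/\varepsilon^\Z\\ v_\R>0}}\frac{\varphi(v)}{\N(v)^{s}},
\end{equation}
and \eqref{eq:hecke} shows that $Z'(0)=\zeta'_{\ff,\fa}(\fb,0)$.

\subsection{Statement}

\begin{theorem}\label{T:main}
With the data of \S\ref{ss:data} we have
$$
\zeta'_{\ff,\fa}(\fb,0)=\log|\mathbf{\Gamma}_{\fa,h}(\ff\fb^{-1})|^2 .
$$
In particular $|\mathbf{\Gamma}_{\fa,h}(\ff\fb^{-1})|$ does not depend on $h$.
\end{theorem}

\section{Derivatives at $s=0$ as regularised sums}

We first define a regularised sum over $M$ and evaluate it on a single line. We then prove Theorem \ref{T:main} in \S\ref{ss:cubic}.

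\subsection{Summation by parts}

For a function $f:V-\{0\}\to\C$, and with $g$ as in \eqref{eq:g}, write
$$
\partial f(v)=\frac{d}{dt}f(v+tg)\Big|_{t=0},\qquad \Delta f(v)=f(v+g)-f(v),\qquad f^\varepsilon(v)=f(\varepsilon^{-1}v).
$$

\begin{definition}
The function $f$ has \emph{order} $d\in\R$ if, for every $k\geq0$, the derivative $\partial^kf$ exists and is $O_k(\|v\|^{d-k})$ on $\|v\|\geq1$. It is \emph{moderate} if it has order $d$ for some $d$.
\end{definition}

Nothing is required in directions other than $g$, not even continuity. Thus a bounded function that is constant on lines parallel to $g$ has order $0$. So does a smooth function that is invariant under positive scalars. By Leibniz's rule, orders add under multiplication.

We need one more source of examples. Let $\nu$ be $\R$ or $\C$, and say that $f$ \emph{vanishes near $v_\nu=0$} if it vanishes on the cone $|v_\nu|<c\|v\|$ for some $c>0$. If such an $f$ has order $d$, then
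\begin{equation}\label{eq:orders}
f\,|v_\nu|^{-s}\ \text{ has order } d-\re s,\qquad f\log|v_\nu|\ \text{ has order } d+\tfrac12,
\end{equation}
with implied constants that are locally uniform in $s\in\C$. (The products are taken to be zero on the cone.) Indeed, outside the cone $|v_\nu|$ is comparable to $\|v\|$, and for $k\geq1$ homogeneity gives $\partial^k|v_\nu|^{-s}=O(|v_\nu|^{-\re s-k})$ and $\partial^k\log|v_\nu|=O(|v_\nu|^{-k})$.

The weight $\varphi$ is a function of sum zero on $M/L$, a set of $p$ elements that translation by $g$ permutes cyclically. On the space of such functions the operator $\psi\mapsto\psi(\cdot-g)-\psi$ is injective, hence bijective. So there are $L$-periodic functions $\varphi_0=\varphi,\varphi_1,\varphi_2,\dots$ on $M$ with $\varphi_k(v)=\varphi_{k+1}(v-g)-\varphi_{k+1}(v)$. If $f$ has finite support in $M$, then
\begin{equation}\label{eq:parts}
\sum_{v\in M}\varphi(v)f(v)=\sum_{v\in M}\varphi_k(v)\,\Delta^kf(v)\qquad(k\geq0).
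\end{equation}

By a \emph{cutoff} we mean a smooth compactly supported function $w$ on $V$ that equals $1$ near $0$. We write $w_T(v)=w(v/T)$.

\begin{lemma}\label{L:sum}
Let $f$ have order $d$. The limit
$$
S(f)=\lim_{T\to\infty}\sum_{v\in M}\varphi(v)f(v)w_T(v)
$$
exists and does not depend on the cutoff $w$. For every integer $k\geq 0$ with $k>d+3$ it is given by the absolutely convergent series
\begin{equation}\label{eq:S}
S(f)=\sum_{v\in M}\varphi_k(v)\,\Delta^kf(v).
\end{equation}
The linear form $S$ has the following properties.
\begin{enumerate}
\item[(i)] If $f$ is constant on lines parallel to $g$, then $S(f)=0$.
\item[(ii)] $S(f)=\sum_\ell S(1_\ell f)$, where $\ell$ runs over the lines parallel to $g$ that meet $M$.
\item[(iii)] If $f^\varepsilon$ is also moderate, then $S(f^\varepsilon)=S(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\partial^kw_T(v)=T^{-k}(\partial^kw)(v/T)=O_k(\|v\|^{-k})$ uniformly in $T$. So $fw_T$ has order $d$ uniformly in $T$. A $k$-th difference is an average of $k$-th derivatives, hence
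$$
\Delta^k(fw_T)(v)=O(\|v\|^{d-k})
$$
uniformly in $T$, for $v$ outside a fixed finite subset of $M$. This bound is summable over $M$ when $k>d+3$. For each $v\in M$ we have $\Delta^k(fw_T)(v)=\Delta^kf(v)$ once $T$ is large. Apply \eqref{eq:parts} to $fw_T$; as $\varphi_k$ is bounded, dominated convergence gives \eqref{eq:S}, whose right side does not involve $w$.

Properties (i) and (ii) can be read off from \eqref{eq:S} with $k\geq1$. For (iii), substitute $\varepsilon v$ for $v$ in the limit defining $S(f^\varepsilon)$. Since $M$ and $\varphi$ are invariant, we obtain the limit defining $S(f)$ with the cutoff $v\mapsto w(\varepsilon v)$.
\end{proof}

\subsection{The case of a single line}

The lines parallel to $g$ that meet $M$ are
$$
\ell_\delta=h-\delta+\R\gamma,\qquad \delta\in L/\Z\gamma .
$$
On such a line the regularised sum of $\log|v_\C|^2$ yields one factor of \eqref{eq:product}.

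\begin{lemma}\label{L:line}
If $z_\delta\notin\R$, then
$$
S\bigl(1_{\ell_\delta}\log|v_\C|^2\bigr)=\log|P(z_\delta)|^2=\log|P(-z_\delta)|^2 .
$$
\end{lemma}

\begin{proof}
Put $z=z_\delta$ and $f=1_{\ell_\delta}\log|v_\C|^2$. At the point $v=h-\delta+t\gamma$ we have $v_\C=\gamma_\C(z+t)$. So $|v_\C|/\|v\|$ has a positive lower bound on $\ell_\delta$, and $f$ has order $1/2$ by \eqref{eq:orders}. Let $F_T(t)$ be the value of $fw_T$ at this point.

The points of $M$ on $\ell_\delta$ correspond to $t=m+j/p$ with $m,j\in\Z$ and $|j|<p/2$. Their weight is $1$ if $j\neq0$ and $1-p$ if $j=0$. Hence
$$
\sum_{v\in M}\varphi(v)f(v)w_T(v)=\sum_{m\in\Z}\ \sum_{0<j<p/2}\Bigl(F_T(m+\tfrac jp)+F_T(m-\tfrac jp)-2F_T(m)\Bigr).
$$
These second differences are $O(|m|^{-3/2})$ for large $|m|$, uniformly in $T$, so we may let $T\to\infty$ term by term. By Euler's product for the sine,
$$
S(f)=\lim_{R\to\infty}\log\Biggl|\prod_{|j|<p/2}\ \prod_{|m|\leq R}\frac{z+j/p+m}{z+m}\Biggr|^2=\log\Biggl|\prod_{|j|<p/2}\frac{\sin\pi(z+j/p)}{\sin\pi z}\Biggr|^2 .
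$$
Now $|1-e(\pm x)|=2e^{\mp\pi\im x}|\sin\pi x|$, and all the arguments have the same imaginary part. For either choice of sign we may therefore replace each $\sin\pi x$ by $1-e(\pm x)$. The product then becomes $P(\pm z)$.
\end{proof}

\subsection{The case of a complex cubic field}\label{ss:cubic}

Let $A$ be the indicator function of the open half-space $a<0$, so that $A^\varepsilon$ is that of $b<0$. Fix a smooth function $\eta$ on $V-\{0\}$, invariant under positive scalars, with
$$
\eta(v)=0\ \text{ if }v_\R\leq|v_\C|,\qquad \eta(v)=1\ \text{ if }v_\R\geq2|v_\C| .
$$
We will use three facts about the four functions $\eta,\eta^\varepsilon,A,A^\varepsilon$.
\begin{itemize}
\item All four have order $0$; for $A$ and $A^\varepsilon$ this is because $a(g)=b(g)=0$.
\item The functions $\eta$ and $\eta^\varepsilon$ vanish near $v_\R=0$.
\item The difference of any two vanishes near $v_\C=0$. Indeed, by \eqref{eq:ab} all four equal $1$ on a cone about $\xi$ and $0$ on a cone about $-\xi$.
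\end{itemize}
Together with \eqref{eq:orders}, they show that every function to which we apply $S$ below is moderate. Theorem \ref{T:main} is the chain of equalities
\begin{equation}\label{eq:strategy}
\begin{split}
\zeta'_{\ff,\fa}(\fb,0)&=S\bigl((\eta-\eta^\varepsilon)\log|\N|\bigr)\\
&=S\bigl((A-A^\varepsilon)\log|v_\C|^2\bigr)\\
&=\log|\mathbf{\Gamma}_{\fa,h}(L)|^2,
\end{split}
\end{equation}
which we prove in turn.

\subsubsection{The sum over a cone}

\begin{lemma}\label{L:zeta}
$\zeta'_{\ff,\fa}(\fb,0)=S\bigl((\eta-\eta^\varepsilon)\log|\N|\bigr)$.
\end{lemma}

\begin{proof}
Put $\rho=\eta^\varepsilon-\eta$. Multiplication by $\varepsilon$ scales $v_\R/|v_\C|$ by $\varepsilon_\R^{3/2}<1$. For $v\in M$ the following sum is therefore finite, and it telescopes:
\begin{equation}\label{eq:partition}
\sum_{n\in\Z}\rho(\varepsilon^nv)=\lim_{n\to\infty}\bigl(\eta(\varepsilon^{-n}v)-\eta(\varepsilon^nv)\bigr)=
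\begin{cases}1&\text{if }v_\R>0,\\ 0&\text{if }v_\R<0.\end{cases}
\end{equation}
Since $\rho$ vanishes near $v_\R=0$ and near $v_\C=0$, the function $\rho|\N|^{-s}$ has order $-3\re s$, locally uniformly in $s$, and $\rho\log|\N|$ has order $1/2$.

For $\re s>1$ the series $\sum_M\varphi\rho|\N|^{-s}$ converges absolutely. Its sum is $S(\rho|\N|^{-s})$, by \eqref{eq:S} with $k=0$. Grouping its terms into orbits of $\varepsilon$ and using \eqref{eq:partition} and \eqref{eq:Z}, we see that the sum is also $Z(s)$. So \eqref{eq:S} with $k=4$ gives
$$
Z(s)=\sum_{v\in M}\varphi_4(v)\,\Delta^4\bigl(\rho|\N|^{-s}\bigr)(v).
$$
The terms are entire in $s$ and are $O(\|v\|^{-3\re s-4})$, so this series converges locally uniformly on $\re s>-1/3$. The identity extends to that half-plane and can be differentiated term by term. Using \eqref{eq:S} once more,
$$
\zeta'_{\ff,\fa}(\fb,0)=Z'(0)=-\sum_{v\in M}\varphi_4(v)\,\Delta^4\bigl(\rho\log|\N|\bigr)(v)=-S\bigl(\rho\log|\N|\bigr),
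$$
as claimed.
\end{proof}

\subsubsection{From the cone to the half-space}

\begin{lemma}\label{L:exchange}
$S\bigl((\eta-\eta^\varepsilon)\log|\N|\bigr)=S\bigl((A-A^\varepsilon)\log|v_\C|^2\bigr)$.
\end{lemma}

\begin{proof}
By \eqref{eq:orders} and the three facts above, the two functions
\begin{align*}
H&=\eta\log|v_\R|+(\eta-A)\log|v_\C|^2,\\
H^\varepsilon&=\eta^\varepsilon\log|v_\R/\varepsilon_\R|+(\eta^\varepsilon-A^\varepsilon)\log|v_\C/\varepsilon_\C|^2
\end{align*}
are moderate. On $M$ we have $H=\eta\log|\N|-A\log|v_\C|^2$. Since $\N(\varepsilon)=1$, it follows that on $M$
$$
H-H^\varepsilon=(\eta-\eta^\varepsilon)\log|\N|-(A-A^\varepsilon)\log|v_\C|^2-A^\varepsilon\log|\varepsilon_\C|^2 .
$$
Apply $S$. By parts (iii) and (i) of Lemma \ref{L:sum} we have $S(H-H^\varepsilon)=0$ and $S(A^\varepsilon)=0$, and the lemma follows.
\end{proof}

\subsubsection{Recovering the elliptic gamma function}

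\begin{lemma}\label{L:gamma}
$S\bigl((A-A^\varepsilon)\log|v_\C|^2\bigr)=\log|\mathbf{\Gamma}_{\fa,h}(L)|^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:ab}, the forms $a$ and $b$ take the constant values $-a(\delta)$ and $-b(\delta)$ on $\ell_\delta$. So on this line $A-A^\varepsilon$ equals $1$ if $\delta\in C_{+-}$, equals $-1$ if $\delta\in C_{-+}$, and vanishes otherwise. In the first two cases $z_\delta\notin\R$ by \eqref{eq:im}. Lemma \ref{L:sum}(ii) and Lemma \ref{L:line} now give
$$
S\bigl((A-A^\varepsilon)\log|v_\C|^2\bigr)=\sum_{\delta\in C_{+-}}\log|P(z_\delta)|^2-\sum_{\delta\in C_{-+}}\log|P(-z_\delta)|^2,
$$
and this is $\log|\mathbf{\Gamma}_{\fa,h}(L)|^2$ by \eqref{eq:product}.
\end{proof}

Lemmas \ref{L:zeta}, \ref{L:exchange} and \ref{L:gamma} establish \eqref{eq:strategy}. Since its left side does not involve $h$, Theorem \ref{T:main} is proved. \qed

\medskip
\noindent{\it Remark.}
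The Eisenstein series of \cite{BCG} comes from an odd Schwartz form. It sees only the odd part of the partial zeta function, and it leads to the weight $(\operatorname{sgn}a-\operatorname{sgn}b)/2$, which counts the walls of the cones with multiplicity $1/2$. This is why the even $L$-functions and a quotient of theta functions have to be dealt with there. Here $\eta$ is supported in $v_\R>0$, and $A-A^\varepsilon$ singles out exactly the half-open cones $C_{+-}$ and $C_{-+}$, so neither correction arises.

\end{document}
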